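\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm,algpseudocode}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dom}{dom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Accelerated First Order Methods for Nonconvex Constrained Optimization via Inertial Multiobjective Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
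\maketitle

\begin{abstract}
In unconstrained nonconvex minimization, a Lipschitz continuous Hessian allows first order methods to reach an $\eps$-stationary point with $\mathcal O(\eps^{-7/4})$ instead of $\mathcal O(\eps^{-2})$ gradient evaluations. We show that the exponent $2$ can also be beaten under general constraints. For $m$ nonconvex inequality constraints, a feasible starting point and no constraint qualification, we compute an $\eps$-approximate Fritz John point with $\mathcal O(\eps^{-11/6}\ln^{1/6}(m+1))$ evaluations of functions and gradients. The exponent $11/6$ also holds for convex-composite problems. For arbitrary closed convex sets, and for equality constraints with a uniformly surjective Jacobian, we recover the unconstrained exponent $7/4$. All bounds come from one deterministic method in general Hilbert spaces (Algorithm \ref{algo:run}). It treats the Lagrangians of all nearly active multipliers as the objectives of a multiobjective problem and follows an inertial gradient-like system of the type introduced by Sonntag and Peitz, along which the energies of all these Lagrangians are controlled simultaneously. We do not know whether $11/6$ is optimal.
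\end{abstract}

\section{Introduction}
Optimization models in engineering, statistics and control are usually constrained and often nonconvex. A structure has to carry its load, a classifier has to meet a fairness requirement, and a trajectory has to avoid obstacles. With many variables, gradients are affordable while Hessians are not, and the realistic goal is an approximately stationary point. A common format for such problems is
\begin{align}
\min_{x\in\H}\; F(x) := f(x)+g(c(x)), \tag{P}\label{eq:P}
\end{align}
where $f$ and $c$ are smooth and $g$ is convex. It covers minimization over a convex set, exact penalty functions and finite minimax problems.

Without the term $g\circ c$, gradient descent needs $\mathcal O(\eps^{-2})$ evaluations, and momentum reduces this to $\mathcal O(\eps^{-7/4})$ if the Hessian of $f$ is Lipschitz continuous \cite{CDHS17,JNJ18,LL23,MT25}. For general constraints, the best dimension-free first order bounds known to us are still of order $\eps^{-2}$ \cite{CGT11,CGT14,LJ16,DP19,BDL25}. To our knowledge, it has been open whether they can be improved under a Lipschitz Hessian, except for special feasible sets (see Subsection \ref{subsec:literature}). We answer this question affirmatively.

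Our tool comes from multiobjective optimization. Sonntag and Peitz \cite{SP22} introduced the system
\begin{align}
\ddot x(t)+\alpha\dot x(t)+\proj_{C(x(t))}(-\ddot x(t))=0, \tag{IMOG'}\label{eq:IMOG}
\end{align}
where $\alpha>0$ and $C(x)$ is the convex hull of the gradients of several objectives. The projection selects the gradient that opposes the velocity most strongly. As a result, the energy of \emph{every} objective decreases along one and the same trajectory. We apply this rule, without damping, to the Lagrangians of \eqref{eq:P} whose multipliers are nearly active at the starting point. A leapfrog discretization gives the scheme
\begin{align*}
x^{k+1}=2x^k-x^{k-1}-\tfrac1L\proj_{C(x^k)}\big(2L(x^k-x^{k-1})\big),
\end{align*}
which we restart whenever $F$ can be decreased by a prescribed amount. If the tolerances for the gradient of the Lagrangian and for complementarity both equal $\eps$, the number of evaluations is
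\begin{itemize}
\item $\mathcal O(\eps^{-11/6})$ for nonlinear $c$ and Lipschitz continuous $g$, and $\mathcal O(\eps^{-11/6}\ln^{1/6}(m+1))$ for $m$ nonconvex inequality constraints, without any regularity of the Jacobian,
\item $\mathcal O(\eps^{-7/4})$ if $c$ is the identity, in particular over any closed convex set,
\item $\mathcal O(\eps^{-7/4})$ for nonlinear $c$ with a uniformly surjective Jacobian.
\end{itemize}

Section \ref{sec:background} fixes the setting and reviews earlier work. Section \ref{sec:system} explains the idea in continuous time. In Section \ref{sec:algo} we define the discrete method and analyze a single run. The complexity bounds for \eqref{eq:P} follow in Section \ref{sec:complexity}, and those for nonlinear programs in Section \ref{sec:nlp}. Section \ref{sec:conclusion} lists what remains open.

\section{Background}\label{sec:background}
\subsection{Notations}
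The spaces $\H$ and $\Y$ are real Hilbert spaces, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote their inner products and norms. We write $\proj_C$ for the projection onto a nonempty closed convex set $C$, $g^*$ for the convex conjugate of $g$, and $c'(x)^*$ for the adjoint of the derivative of $c$. The unit simplex in $\R^m$ is $\Delta_m$. One \emph{evaluation} returns $f(x)$, $\nabla f(x)$, $c(x)$ and $c'(x)$ at one point $x\in\H$, which need not be feasible. The function $g$ is known. As in \cite{CGT11}, we count evaluations and assume that convex subproblems built from the returned data are solved exactly.

\subsection{Composite Optimization}
Let $f:\H\to\R$ and $c:\H\to\Y$ be twice continuously differentiable, and let $g:\Y\to\R\cup\{+\infty\}$ be proper, convex and lower semicontinuous. For $\theta\in\Theta:=\dom g^*$ define the Lagrangian
\begin{align*}
f_\theta(x):=f(x)+\langle\theta,c(x)\rangle-g^*(\theta).
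\end{align*}
Then $F=\sup_{\theta\in\Theta}f_\theta$. The map $\theta\mapsto f_\theta(x)$ is concave and upper semicontinuous, and $\theta\mapsto\nabla f_\theta(x)$ is affine.

\begin{assumption}\label{ass}
There are $L,\rho>0$ such that, for every $\theta\in\Theta$, the gradient $\nabla f_\theta$ is $L$-Lipschitz and the Hessian $\nabla^2f_\theta$ is $\rho$-Lipschitz continuous. Moreover, $\Theta$ is bounded, or $\Y=\H$ and $c=\mathrm{id}$.
\end{assumption}
The set $\Theta$ is bounded exactly if $g$ is finite and Lipschitz continuous.

\subsection{Measures of Stationarity}
\begin{definition}
A pair $(x,\theta)\in\H\times\Theta$ is $(\eps,\eta)$-stationary for \eqref{eq:P} if
\begin{align*}
\|\nabla f_\theta(x)\|\le\eps\quad\text{and}\quad F(x)-f_\theta(x)\le\eta .
\end{align*}
\end{definition}
The second condition says that $\theta$ is an $\eta$-subgradient of $g$ at $c(x)$, so it measures complementarity. For such a pair and all $d\in\H$, the Fenchel--Young inequality gives
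\begin{align}
f(x)+\langle\nabla f(x),d\rangle+g(c(x)+c'(x)d)\ge f_\theta(x)+\langle\nabla f_\theta(x),d\rangle\ge F(x)-\eta-\eps\|d\|. \label{eq:measure}
\end{align}
The criticality measure of Cartis, Gould and Toint \cite{CGT11} is the largest decrease of the left-hand side over $\|d\|\le1$. It is therefore at most $\eps+\eta$. If $g$ is the indicator function of a set $X$ and $c=\mathrm{id}$, then \eqref{eq:measure} bounds the Frank--Wolfe gap $\sup_{z\in X}\langle\nabla f(x),x-z\rangle$ by $\eta+\eps\operatorname{diam}X$. Both measures thus correspond to $\eta$ of order $\eps$. The norm of the proximal gradient mapping is a stricter measure. It corresponds to $\eta$ of order $\eps^2$, where our bounds give no gain.

\subsection{Accelerated Methods for Nonconvex Optimization}\label{subsec:literature}
In the unconstrained case, $\eps^{-2}$ is optimal if only the gradient is Lipschitz continuous \cite{CDHS20}. With a Lipschitz Hessian, the exponent $7/4$ is reached with gradients only in \cite{CDHS17,JNJ18}, and without logarithmic factors by Li and Lin \cite{LL23}. Marumo and Takeda \cite{MT25} obtain it with an undamped, restarted heavy ball method. Their work is the closest to our discrete analysis. We take from it the use of the trapezoidal rule in the energy estimate and the averaging of gradients along a run.

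The bound $\mathcal O(\eps^{-2})$ holds for composite problems \cite{CGT11,DP19}, for the Frank--Wolfe gap \cite{LJ16} and for nonlinear programs \cite{CGT14,BDL25}. Smaller exponents are known if full Hessians are available \cite{CGT22}. For example, Hinder and Ye \cite{HY24} find approximate Fritz John points of problems with nonconvex inequality constraints by solving $\mathcal O(\eps^{-7/4})$ trust-region subproblems. With gradients or Hessian-vector products only, the exponent $7/4$ has been reached, up to logarithms, for bound constraints \cite{OW21,XW24}, for cones with a self-concordant barrier \cite{HL23} and on Riemannian manifolds \cite{CB23}. These methods depend on the particular geometry of the feasible set. The results for bounds and cones also use relaxed forms of complementarity.

Two obstacles arise in general. A direction of negative curvature need not be feasible. Also, an average of gradients $\nabla f_{\theta^k}(x^k)$ with varying multipliers need not be close to the gradient of one Lagrangian at one point. Smoothing $g$ does not remove these obstacles, since the Lipschitz constants of the smoothed objective grow with $1/\eta$.

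\subsection{Inertial Systems with Several Objectives}
Attouch and Garrigos \cite{AG15} added inertia to the multiobjective steepest descent flow and proved convergence for sufficiently large damping. The system \eqref{eq:IMOG} of \cite{SP22} needs no such restriction. By the variational characterization of the projection, it is equivalent to
\begin{align*}
-\ddot x(t)-\alpha\dot x(t)\in\argmax_{\xi\in C(x(t))}\langle\xi,\dot x(t)\rangle .
\end{align*}
This form remains meaningful for $\alpha=0$. The analysis in \cite{SP22} concerns convergence to Pareto optimal points of convex unconstrained problems. We refer to \cite{JL26} for later multiobjective flows, and to \cite{GM26} for an accelerated flow for strongly convex constrained problems.

\section{An Inertial System for Nearly Active Lagrangians}\label{sec:system}
Fix a point $x^0$ with $F_0:=F(x^0)<+\infty$ and a number $D>0$. Define
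\begin{align}
\Theta_0:=\{\theta\in\Theta: f_\theta(x^0)\ge F_0-D\},\qquad C(x):=\{\nabla f_\theta(x):\theta\in\Theta_0\}. \label{eq:family}
\end{align}
The set $\Theta_0$ is the $D$-subdifferential of $g$ at $c(x^0)$, as used in the descent method of Bertsekas and Mitter \cite{BM73}. It is nonempty, closed and convex. Under Assumption \ref{ass} the same is true for $C(x)$, which is either a continuous affine image of a weakly compact convex set or a translate of $\Theta_0$. We consider
\begin{align}
-\ddot x(t)\in\argmax_{\xi\in C(x(t))}\langle\xi,\dot x(t)\rangle,\qquad x(0)=x^0,\quad\dot x(0)=0. \tag{ILS}\label{eq:ILS}
\end{align}

\begin{proposition}
Let $x(\cdot)$ have an absolutely continuous derivative and satisfy \eqref{eq:ILS} almost everywhere. Then $t\mapsto f_\theta(x(t))+\frac12\|\dot x(t)\|^2$ is nonincreasing for every $\theta\in\Theta_0$.
\end{proposition}
\begin{proof}
Its derivative is $\langle\nabla f_\theta(x(t))+\ddot x(t),\dot x(t)\rangle$, which is nonpositive because $\nabla f_\theta(x(t))\in C(x(t))$.
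\end{proof}

This suggests the following argument. Since $F$ is a supremum over all of $\Theta$, it could increase through a multiplier outside $\Theta_0$. Before that can happen, the active multiplier has to reach the level $f_\theta(x^0)=F_0-D$. The Lagrangian of that multiplier has not increased, so at this moment $F$ has dropped by $D$. Here we need the energy estimate for multipliers that have not been used so far, which is exactly what the selection rule provides. Likewise, $F$ has dropped if the kinetic energy becomes large. If neither happens for a long time, then the average force is small. After smoothing, $\Theta_0$ has a small diameter, so the average force is close to the gradient of a single Lagrangian.

We now prove these statements for a discretization. No later proof relies on solutions of \eqref{eq:ILS}.

\section{An Inertial Algorithm}\label{sec:algo}
Throughout this section, Assumption \ref{ass} holds. Given $\eps>0$ and an integer $K\ge2$, set
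\begin{align}
\nu:=\frac{K\eps}{3L},\qquad B:=K\nu=\frac{K^2\eps}{3L},\qquad D:=\frac L2\nu^2=\frac{\eps B}{6}\le\frac{LB^2}{8}. \label{eq:parameters}
\end{align}
Here $\nu$ will bound the velocity and $B$ the distance travelled. At an iterate $x^k$ we use the linearizations
\begin{align*}
\ell^k_\theta(x):=f_\theta(x^k)+\langle\nabla f_\theta(x^k),x-x^k\rangle,\qquad
F^k:=\sup_{\theta\in\Theta}\ell^k_\theta,\qquad R^k:=\sup_{\theta\in\Theta_0}\ell^k_\theta .
\end{align*}
The restricted model $R^k$ appears only in the proofs. The full model is the usual prox-linear model,
\begin{align*}
F^k(x)=f(x^k)+\langle\nabla f(x^k),x-x^k\rangle+g\big(c(x^k)+c'(x^k)(x-x^k)\big).
\end{align*}
It is proper, convex and lower semicontinuous. Since every $\nabla f_\theta$ is $L$-Lipschitz continuous,
\begin{align}
F(x)\le F^k(x)+\frac L2\|x-x^k\|^2\quad\text{for all }x\in\H. \label{eq:upper}
\end{align}

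\begin{algorithm}
\caption{One run of the inertial method}\label{algo:run}
\begin{algorithmic}[1]
\Require $x^0$ with $F_0=F(x^0)<+\infty$, $\eps>0$, $K\ge2$. Use \eqref{eq:parameters} and \eqref{eq:family}, and set $v^0=0$.
\For{$k=0,\dots,K$}
\State Evaluate at $x^k$ and compute $p^k=\argmin_x F^k(x)+\frac L2\|x-x^k\|^2$.
\If{$F^k(p^k)+\frac L2\|p^k-x^k\|^2\le F_0-\frac D4$}
\State Return $p^k$ (\emph{descent}).
\EndIf
\State Compute $\theta^k\in\Theta_0$ such that $\xi^k:=\nabla f_{\theta^k}(x^k)=\proj_{C(x^k)}(2Lv^k)$.
\State Set $v^{k+1}=v^k-\frac1L\xi^k$ and $x^{k+1}=x^k+v^{k+1}$.
\EndFor
\State Return $\bar x=\sum_{k=0}^Kw_kx^k$ and $\bar\theta=\sum_{k=0}^Kw_k\theta^k$, where $w_0=w_K=\frac1{2K}$ and $w_k=\frac1K$ otherwise.
\end{algorithmic}
\end{algorithm}

Both subproblems in Algorithm \ref{algo:run} are convex. A run uses at most $K+1$ evaluations.

\subsection{A Dissipative Property}
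The energy is measured at the midpoints
\begin{align*}
y^k:=x^k-\tfrac12v^k,\qquad\text{so that}\qquad y^0=x^0,\quad y^{k+1}=x^k+\tfrac12v^{k+1}=\tfrac12(x^k+x^{k+1}).
\end{align*}
Define $\E_{\theta,k}:=\ell^k_\theta(y^k)+\frac L2\|v^k\|^2$. In particular, $\E_{\theta,0}=f_\theta(x^0)$.

\begin{proposition}\label{prop:energy}
For every $\theta\in\Theta_0$ and every completed step $k$,
\begin{align}
\ell^k_\theta(y^{k+1})+\frac L2\|v^{k+1}\|^2&\le\E_{\theta,k}, \label{eq:step}\\
\big|\ell^{k+1}_\theta(y^{k+1})-\ell^k_\theta(y^{k+1})\big|&\le\frac{\rho}{12}\|v^{k+1}\|^3. \label{eq:glue}
\end{align}
Hence $\E_{\theta,k+1}\le\E_{\theta,k}+\frac\rho{12}\|v^{k+1}\|^3$.
\end{proposition}
\begin{proof}
We have $2Lv^k-\xi^k=L(v^k+v^{k+1})$ and $\nabla f_\theta(x^k)\in C(x^k)$. The variational characterization of the projection therefore yields
\begin{align*}
\langle\nabla f_\theta(x^k),v^k+v^{k+1}\rangle\le\langle\xi^k,v^k+v^{k+1}\rangle=L\big(\|v^k\|^2-\|v^{k+1}\|^2\big).
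\end{align*}
The left-hand side equals $2(\ell^k_\theta(y^{k+1})-\ell^k_\theta(y^k))$, which proves \eqref{eq:step}. Furthermore,
\begin{align*}
\ell^{k+1}_\theta(y^{k+1})-\ell^k_\theta(y^{k+1})=f_\theta(x^{k+1})-f_\theta(x^k)-\tfrac12\langle\nabla f_\theta(x^k)+\nabla f_\theta(x^{k+1}),v^{k+1}\rangle,
\end{align*}
so \eqref{eq:glue} follows from Lemma \ref{lem:trapezoid}.
\end{proof}

\subsection{Descent or Slow Motion}
Proposition \ref{prop:energy} only concerns multipliers in $\Theta_0$. The next lemma shows that the other multipliers play no role until the restricted model has dropped. We use twice that a convex lower semicontinuous function which is finite on a line segment is continuous on that segment \cite[Theorem 10.2]{Roc70}.

\begin{lemma}\label{lem:restricted}
Let $x\in\H$ and $e\ge0$. Assume that $\ell^k_\theta(x)\le f_\theta(x^0)+e$ for all $\theta\in\Theta_0$ and that $R^k(x)>F_0-D+e$. Then $F^k(x)=R^k(x)$.
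\end{lemma}
\begin{proof}
Otherwise there is $\theta\in\Theta\setminus\Theta_0$ with $\ell^k_\theta(x)>R^k(x)$. Choose $\theta'\in\Theta_0$ with $\ell^k_{\theta'}(x)>F_0-D+e$. We have $f_{\theta'}(x^0)\ge F_0-D>f_\theta(x^0)$. By continuity, the segment between $\theta'$ and $\theta$ contains a point $\theta''$ with $f_{\theta''}(x^0)=F_0-D$. Since $\ell^k_\theta(x)$ is concave in $\theta$, we get $\ell^k_{\theta''}(x)>F_0-D+e$. On the other hand, $\theta''\in\Theta_0$, so the first assumption gives $\ell^k_{\theta''}(x)\le F_0-D+e$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:slow}
Assume $\rho B^2\le\eps/2$. If Algorithm \ref{algo:run} does not return a descent in steps $0,\dots,k$, where $k\le K$, then
\begin{enumerate}[i)]
\item $R^k(y^{k+1})>F_0-\frac12D$,
\item $\|v^{k+1}\|\le\nu$,
\item $F(y^{k+1})\le F_0+\frac18D$.
\end{enumerate}
\end{proposition}
\begin{proof}
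From \eqref{eq:parameters} and $K\ge2$ we get $\rho B\le\frac{\eps}{2B}=\frac{3L}{2K^2}\le\frac38L$, and hence
\begin{align*}
K\frac{\rho}{12}\nu^3=\frac{\rho B}{12}\nu^2\le\frac D8 .
\end{align*}
We argue by induction and assume that the statements hold for all smaller indices. Then $\|v^j\|\le\nu$ for $j\le k$, and Proposition \ref{prop:energy} gives $\E_{\theta,k}\le f_\theta(x^0)+\frac D8$ for all $\theta\in\Theta_0$. We also have
\begin{align}
R^k(y^k)>F_0-\tfrac58D. \label{eq:start}
\end{align}
For $k=0$ this holds since $R^0(x^0)=F_0$. For $k\ge1$ it follows from statement i) for $k-1$ and \eqref{eq:glue}.

For $\lambda\in[0,1]$ define
\begin{align*}
y_\lambda:=(1-\lambda)y^k+\lambda y^{k+1},\qquad T_\lambda:=\frac L2\big((1-\lambda)\|v^k\|^2+\lambda\|v^{k+1}\|^2\big).
\end{align*}
A convex combination of the bound on $\E_{\theta,k}$ and \eqref{eq:step} yields
\begin{align}
\ell^k_\theta(y_\lambda)+T_\lambda\le f_\theta(x^0)+\tfrac18D\quad\text{for all }\theta\in\Theta_0. \label{eq:segment}
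\end{align}
Since $y_\lambda-x^k=\frac12(\lambda v^{k+1}-(1-\lambda)v^k)$, we have $\frac L2\|y_\lambda-x^k\|^2\le\frac14T_\lambda$. Taking the supremum in \eqref{eq:segment} gives $R^k(y_\lambda)+T_\lambda\le F_0+\frac18D$. Together with Lemma \ref{lem:restricted} for $e=\frac18D$, this shows
\begin{align}
R^k(y_\lambda)>F_0-\tfrac58D\quad\Longrightarrow\quad F^k(y_\lambda)=R^k(y_\lambda)\ \text{ and }\ T_\lambda<\tfrac34D. \label{eq:implication}
\end{align}

Suppose that i) fails. The function $\lambda\mapsto R^k(y_\lambda)$ is finite, convex and lower semicontinuous on $[0,1]$, hence continuous. By \eqref{eq:start} there is a $\lambda$ with $F_0-\frac58D<R^k(y_\lambda)\le F_0-\frac12D$. Then \eqref{eq:implication} gives
\begin{align*}
F^k(y_\lambda)+\frac L2\|y_\lambda-x^k\|^2\le F_0-\frac12D+\frac3{16}D<F_0-\frac14D .
\end{align*}
The algorithm would thus have returned a descent in step $k$. This proves i).

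Now \eqref{eq:implication} applies with $\lambda=1$. It gives $T_1<D=\frac L2\nu^2$, which is ii). Finally, \eqref{eq:upper} yields $F(y^{k+1})\le R^k(y^{k+1})+\frac14T_1\le F_0+\frac18D$, which is iii).
\end{proof}

\subsection{Stationarity of the Averaged Iterate}
If a run ends without descent, the variation of the multipliers enters the result only through the vector
\begin{align}
Z:=\sum_{k=0}^Kw_k\big(c'(x^k)-c'(x^0)\big)^*(\theta^k-\bar\theta). \label{eq:Z}
\end{align}

\begin{theorem}\label{thm:run}
Assume $\rho B^2\le\eps/2$. If Algorithm \ref{algo:run} returns a descent $p^k$, then $F(p^k)\le F_0-\frac D4$. Otherwise $\bar\theta\in\Theta_0$, and $\|x^k-x^0\|\le B$ and $\|\xi^k\|\le2L\nu$ for all $k\le K$. If in this case $\|Z\|\le\eps/4$, then
\begin{align}
\|\nabla f_{\bar\theta}(\bar x)\|\le\eps,\qquad F(\bar x)\le F_0+\tfrac58LB^2,\qquad f_{\bar\theta}(\bar x)\ge F_0-\tfrac{11}8LB^2. \label{eq:output}
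\end{align}
In particular, $(\bar x,\bar\theta)$ is then $(\eps,2LB^2)$-stationary.
\end{theorem}
\begin{proof}
The first claim follows from \eqref{eq:upper}. Assume that no descent occurs. The set $\Theta_0$ is convex, so it contains $\bar\theta$. By Proposition \ref{prop:slow}, $\|v^k\|\le\nu$ for all $k\le K+1$. This gives the bounds on $x^k-x^0$ and on $\xi^k=L(v^k-v^{k+1})$. The forces telescope, so
\begin{align*}
\Big\|\sum_{k=0}^Kw_k\xi^k\Big\|=\frac{L}{2K}\|v^1-v^K-v^{K+1}\|\le\frac{3L\nu}{2K}=\frac\eps2 .
\end{align*}
We have $\xi^k=\nabla f_{\bar\theta}(x^k)+c'(x^k)^*(\theta^k-\bar\theta)$ and $\sum_kw_k(\theta^k-\bar\theta)=0$. Therefore
\begin{align*}
\sum_{k=0}^Kw_k\xi^k=\sum_{k=0}^Kw_k\nabla f_{\bar\theta}(x^k)+Z .
\end{align*}
By Lemma \ref{lem:average}, the sum on the right differs from $\nabla f_{\bar\theta}(\bar x)$ by at most $\frac\rho2B^2\le\frac\eps4$. This proves the first inequality in \eqref{eq:output}.

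The weights are chosen such that $\bar x=\frac1K\sum_{k=1}^Ky^k$, and $\|y^k-x^0\|\le B$ for these $k$. Lemma \ref{lem:average} and Proposition \ref{prop:slow} iii) give, for every $\theta\in\Theta$,
\begin{align*}
f_\theta(\bar x)\le\frac1K\sum_{k=1}^KF(y^k)+\frac L2B^2\le F_0+\frac D8+\frac L2B^2 .
\end{align*}
The second inequality follows by taking the supremum and using $D\le LB^2/8$. For the third one, we expand $f_{\bar\theta}$ around $\bar x$ and use $\bar\theta\in\Theta_0$ and $\eps B=6D$:
\begin{align*}
f_{\bar\theta}(\bar x)\ge f_{\bar\theta}(x^0)-\eps B-\frac L2B^2\ge F_0-7D-\frac L2B^2\ge F_0-\frac{11}8LB^2. &\qedhere
\end{align*}
\end{proof}

\section{Complexity of the Restarted Method}\label{sec:complexity}
The \emph{restarted method} calls Algorithm \ref{algo:run} repeatedly. After a descent it starts the next run at the returned point. It stops after the first run without descent and outputs $(\bar x,\bar\theta)$. We choose $K$ in terms of an admissible radius $r>0$ by
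\begin{align}
K:=\Big\lfloor\sqrt{3Lr/\eps}\Big\rfloor,\qquad\text{so that}\qquad B\le r. \label{eq:K}
\end{align}

\begin{lemma}\label{lem:count}
Assume $K\ge2$. If at most $4\Delta'/D$ runs end with a descent, then the total number of evaluations is at most
\begin{align*}
K+1+94\,\Delta'\sqrt{L/r}\;\eps^{-3/2}.
\end{align*}
\end{lemma}
\begin{proof}
We have $D=K^2\eps^2/(18L)$ and $\frac32K\ge K+1\ge\sqrt{3Lr/\eps}$. Hence
\begin{align*}
(K+1)\frac{4\Delta'}{D}\le\frac{108\,L\Delta'}{K\eps^2}\le\frac{162}{\sqrt3}\,\Delta'\sqrt{L/r}\;\eps^{-3/2}.
\end{align*}
The last run adds $K+1$ evaluations.
\end{proof}

It remains to bound $Z$. For nonlinear $c$, we fix a norm $|\cdot|$ on $\Y$ and a constant $L_c>0$ with
\begin{align}
\|(c'(x)-c'(y))^*\delta\|\le L_c\|x-y\|\,|\delta|\quad\text{for all }x,y\in\H,\ \delta\in\Y. \label{eq:Lc}
\end{align}
A \emph{prox-function} with range $\Omega>0$ is a proper lower semicontinuous convex function $\omega$ on $\Y$ that satisfies $0\le\omega\le\Omega$ on $\Theta$ and is $1$-strongly convex on $\Theta$ with respect to $|\cdot|$. If $g$ is $M$-Lipschitz continuous, one can take the Hilbert norm, $\omega=\frac12\|\cdot\|^2$ and $\Omega=\frac12M^2$. If $g$ is the maximum of $m\ge2$ coordinates, one can take the $\ell_1$-norm, the shifted entropy and $\Omega=\ln m$.

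\begin{lemma}\label{lem:Z}
Assume \eqref{eq:Lc} and $\rho B^2\le\eps/2$. If $g^*$ is $\mu$-strongly convex with respect to $|\cdot|$, then a run without descent satisfies
\begin{align*}
\|Z\|^2\le\frac{4L_c^2\,\eps B^3}{3\mu}.
\end{align*}
\end{lemma}
\begin{proof}
For $\theta,\theta'\in\Theta_0$, strong concavity in the multiplier gives
\begin{align*}
F_0\ge f_{(\theta+\theta')/2}(x^0)\ge F_0-D+\frac\mu8|\theta-\theta'|^2 .
\end{align*}
Thus $|\theta^k-\bar\theta|^2\le8D/\mu$, and $\|Z\|^2\le L_c^2B^2\cdot8D/\mu$. Insert $D=\eps B/6$.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, let $F(x^0)-\inf F\le\Delta<+\infty$ and $\eps,\eta>0$. Set
\begin{align*}
r_0:=\min\Big\{\sqrt{\eps/(2\rho)},\ \sqrt{\eta/(4L)}\Big\},
\end{align*}
and consider one of the following cases.
\begin{enumerate}[i)]
\item $c=\mathrm{id}$. Set $r=r_0$.
\item $\Theta$ is bounded, \eqref{eq:Lc} holds, and $\omega$ is a prox-function with range $\Omega$. Set
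\begin{align*}
r=\min\Big\{r_0,\ \Big(\frac{\eps\eta}{43\,\Omega L_c^2}\Big)^{1/3}\Big\},
\end{align*}
and run the method with $g^*+\mu\omega$ in place of $g^*$, where $\mu=\eta/(2\Omega)$.
\item $\Theta$ is bounded, \eqref{eq:Lc} holds, and there is $\sigma>0$ with $\|c'(x)^*\delta\|\ge\sigma|\delta|$ for all $\delta\in\Y$ and all $x$ with $F(x)\le F(x^0)$. Set $r=\min\{r_0,\sqrt{\sigma\eps/(16LL_c)}\}$.
\end{enumerate}
If $K$ from \eqref{eq:K} is at least $2$, then the restarted method returns an $(\eps,\eta)$-stationary pair for \eqref{eq:P} after at most
\begin{align*}
K+1+94\,(\Delta+\eta)\sqrt{L/r}\;\eps^{-3/2}
\end{align*}
evaluations. For $\eta=\eps\to0$, the condition $K\ge2$ holds, and this number is $\mathcal O(\eps^{-7/4})$ in cases i) and iii) and $\mathcal O(\eps^{-11/6})$ in case ii).
\end{theorem}
\begin{proof}
In all cases, $B\le r_0$ gives $\rho B^2\le\eps/2$ and $2LB^2\le\eta/2$. By Theorem \ref{thm:run}, each descent lowers the objective by at least $D/4$. We verify $\|Z\|\le\eps/4$ for the last run and then apply Theorem \ref{thm:run} and Lemma \ref{lem:count}.

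i)\quad Here $c'$ is constant, so $Z=0$.

ii)\quad This is the smoothing of Nesterov \cite{Nes05}. The modified Lagrangians $f_\theta-\mu\omega(\theta)$ have the same gradients as before, so Assumption \ref{ass} still holds. Their supremum $F_\mu$ satisfies $F-\eta/2\le F_\mu\le F$. Hence there are at most $4(\Delta+\eta)/D$ descents. Lemma \ref{lem:Z} gives
\begin{align*}
\|Z\|^2\le\frac{8\,\Omega L_c^2\,\eps B^3}{3\eta}\le\frac{8}{129}\eps^2<\frac{\eps^2}{16}.
\end{align*}
The output is therefore $(\eps,\eta/2)$-stationary for the smoothed problem. Since $\omega(\bar\theta)\ge0$, it follows that
\begin{align*}
F(\bar x)-f_{\bar\theta}(\bar x)\le\frac\eta2+F_\mu(\bar x)-\big(f_{\bar\theta}(\bar x)-\mu\omega(\bar\theta)\big)\le\eta .
\end{align*}

iii)\quad Every run starts in the initial sublevel set. Let $x^0$ now denote the starting point of the last run. For $j,k\le K$ we have
\begin{align*}
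\sigma|\theta^k-\theta^j|\le\|\nabla f_{\theta^k}(x^0)-\nabla f_{\theta^j}(x^0)\|\le\|\xi^k\|+\|\xi^j\|+2LB\le4L\nu+2LB\le4LB .
\end{align*}
Thus $|\theta^k-\bar\theta|\le4LB/\sigma$, and $\|Z\|\le4LL_cB^2/\sigma\le\eps/4$.

For $\eta=\eps\to0$, the radius $r$ is of order $\eps^{1/2}$ in cases i) and iii), and of order $\eps^{2/3}$ in case ii). This gives the stated exponents.
\end{proof}

\begin{remark}
Apart from the term $K+1$, the bound in case ii) is of order
\begin{align*}
(\Delta+\eta)\Big(\frac{L^{1/2}\rho^{1/4}}{\eps^{7/4}}+\frac{L^{3/4}}{\eps^{3/2}\eta^{1/4}}+\frac{L^{1/2}(\Omega L_c^2)^{1/6}}{\eps^{5/3}\eta^{1/6}}\Big).
\end{align*}
It is $o(\eps^{-2})$ whenever $\eta$ is bounded and $\eta/\eps^2\to\infty$. In case i) the last term is absent.
\end{remark}

\begin{corollary}
Let $X\subset\H$ be closed and convex with diameter at most $R$, and let $x^0\in X$ with $f(x^0)-\inf_Xf\le\Delta$. Let $f$ have an $L$-Lipschitz gradient and a $\rho$-Lipschitz Hessian. Then a point of $X$ with Frank--Wolfe gap at most $\delta$ can be computed with $\mathcal O(\delta^{-7/4})$ evaluations as $\delta\to0$. The constant depends only on $L$, $\rho$, $R$ and $\Delta$.
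\end{corollary}
\begin{proof}
Apply case i) to the indicator function of $X$ with $\eps=\delta/(2R)$ and $\eta=\delta/2$. The output lies in $X$ because $F(\bar x)$ is finite. Now use \eqref{eq:measure}.
\end{proof}

\section{Nonconvex Nonlinear Programs}\label{sec:nlp}
\subsection{Inequality Constraints}
Consider
\begin{align}
\min_{x\in\H}\;h_0(x)\quad\text{s.t.}\quad h_i(x)\le0,\quad i=1,\dots,m. \tag{NLP}\label{eq:NLP}
\end{align}
Here $m\ge1$, and each of $h_0,\dots,h_m$ has an $L$-Lipschitz gradient and a $\rho$-Lipschitz Hessian. An evaluation returns all values and gradients at one point. We compare the objective with a decreasing target value $t$, as in the method of centers \cite{Hua67} and in \cite{CGT14}. Let $a:=\eta/5$ and $\mu:=a/\ln(m+1)$, and define
\begin{align*}
F_t(x):=\mu\ln\Big(e^{(h_0(x)-t)/\mu}+\sum_{i=1}^me^{h_i(x)/\mu}\Big).
\end{align*}
Each run of Algorithm \ref{algo:run} is now applied to $F_t$. The target $t$ is chosen at the beginning of the run such that $F_t$ equals $a$ at the starting point. This uses only the first evaluation of the run.

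\begin{theorem}\label{thm:nlp}
Let $x^0$ be feasible, let $\eps,\eta>0$, and assume that $h_0(x)\ge h_0(x^0)-\Delta$ whenever $\max_{i\ge1}h_i(x)\le\eta$. Set
\begin{align*}
r:=\min\Big\{\sqrt{\frac{\eps}{2\rho}},\ \sqrt{\frac{\eta}{5L}},\ \Big(\frac{\eps\eta}{107\,L^2\ln(m+1)}\Big)^{1/3}\Big\},
\end{align*}
and assume that $K$ from \eqref{eq:K} is at least $2$. After at most $K+1+94(\Delta+\eta)\sqrt{L/r}\,\eps^{-3/2}$ evaluations, the method returns $\bar x\in\H$ and $\bar\theta=(\bar\theta_0,\dots,\bar\theta_m)\in\Delta_{m+1}$ with
\begin{align*}
\Big\|\sum_{i=0}^m\bar\theta_i\nabla h_i(\bar x)\Big\|\le\eps,\qquad\max_{i\ge1}h_i(\bar x)\le\eta,\qquad\sum_{i=1}^m\bar\theta_i|h_i(\bar x)|\le\eta .
\end{align*}
For $\eta=\eps\to0$, the number of evaluations is $\mathcal O(\eps^{-11/6}\ln^{1/6}(m+1))$.
\end{theorem}
\begin{proof}
The function $F_t$ has the form \eqref{eq:P} with $f=0$, $c=(h_0-t,h_1,\dots,h_m)$ and $g^*(\theta)=\mu\sum_i\theta_i\ln\theta_i$ on $\Theta=\Delta_{m+1}$. Assumption \ref{ass} holds, and \eqref{eq:Lc} holds for the $\ell_1$-norm with $L_c=L$. By Pinsker's inequality, $g^*$ is $\mu$-strongly convex in this norm. Moreover, $-a\le g^*\le0$ on $\Theta$ and $F_t\ge\max_ic_i$.

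We first count the descents. The map $t\mapsto F_t(x)$ is strictly decreasing and $1$-Lipschitz continuous, and it tends to $+\infty$ as $t\to-\infty$. Since $x^0$ is feasible, $F_t(x^0)\le a$ for $t=h_0(x^0)$. The first target therefore exists and is at most $h_0(x^0)$. After a descent to $p$ we have $F_t(p)\le a-D/4$. The next target therefore exists and is at most $t-D/4$. At the starting point $x$ of any run, $F_t(x)=a$ implies $\max_{i\ge1}h_i(x)\le a$ and
\begin{align*}
t\ge h_0(x)-a\ge h_0(x^0)-\Delta-a .
\end{align*}
Hence there are at most $4(\Delta+\eta)/D$ descents, and Lemma \ref{lem:count} gives the number of evaluations.

In the last run, Lemma \ref{lem:Z} yields
\begin{align*}
\|Z\|^2\le\frac{20L^2\ln(m+1)\,\eps B^3}{3\eta}\le\frac{20}{321}\eps^2<\frac{\eps^2}{16}.
\end{align*}
Thus \eqref{eq:output} holds with $F_0=a$ and $LB^2\le a$. Its first inequality is the claimed gradient bound. The other two give
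\begin{align*}
\max_ic_i(\bar x)\le\tfrac{13}8a<\eta,\qquad
\langle\bar\theta,c(\bar x)\rangle=f_{\bar\theta}(\bar x)+g^*(\bar\theta)\ge a-\tfrac{11}8a-a=-\tfrac{11}8a .
\end{align*}
Consequently,
\begin{align*}
\sum_{i=0}^m\bar\theta_i|c_i(\bar x)|=2\sum_{i=0}^m\bar\theta_i\max\{c_i(\bar x),0\}-\langle\bar\theta,c(\bar x)\rangle\le\tfrac{37}8a<\eta. &\qedhere
\end{align*}
\end{proof}

Under a uniform Mangasarian--Fromovitz condition, the output is an approximate Karush--Kuhn--Tucker point.

\begin{corollary}
In the setting of Theorem \ref{thm:nlp}, let $G,\sigma,\tau>0$. For all $x$ with $\max_{i\ge1}h_i(x)\le\tau$, assume that $\|\nabla h_0(x)\|\le G$ and that $\|\sum_{i=1}^m\pi_i\nabla h_i(x)\|\ge\sigma$ for every $\pi\in\Delta_m$ with $\sum_i\pi_i|h_i(x)|\le\tau$. Let $\eps\le\sigma/4$, $\eta\le\tau/2$ and $\gamma:=\min\{\frac12,\frac{\sigma}{4G}\}$. Then $\bar\theta_0\ge\gamma$, and $\lambda_i:=\bar\theta_i/\bar\theta_0$ satisfies
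\begin{align*}
\Big\|\nabla h_0(\bar x)+\sum_{i=1}^m\lambda_i\nabla h_i(\bar x)\Big\|\le\frac\eps\gamma,\qquad\sum_{i=1}^m\lambda_i|h_i(\bar x)|\le\frac\eta\gamma .
\end{align*}
\end{corollary}
\begin{proof}
If $\bar\theta_0<\frac12$, then $\pi_i=\bar\theta_i/(1-\bar\theta_0)$ satisfies $\sum_i\pi_i|h_i(\bar x)|\le2\eta\le\tau$. Hence $\frac\sigma2\le(1-\bar\theta_0)\sigma\le\eps+\bar\theta_0G$, which gives $\bar\theta_0\ge\frac{\sigma}{4G}$. The two bounds follow after division by $\bar\theta_0$.
\end{proof}

\subsection{Equality Constraints}
For the problem of minimizing $f$ subject to $c(x)=0$, we use the exact penalty $g=M\|\cdot\|$.

\begin{corollary}
Let $g=M\|\cdot\|$, and let the assumptions of Theorem \ref{thm:main} iii) hold with the Hilbert norm. Assume that $\|c'(x)^*\delta\|\ge\sigma\|\delta\|$ and $\|\nabla f(x)\|\le\sigma M/4$ for all $\delta\in\Y$ and all $x$ with $F(x)\le F(x^0)+\eta$, and let $\eps\le\sigma M/4$. Then the output satisfies
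\begin{align*}
\|\nabla f(\bar x)+c'(\bar x)^*\bar\theta\|\le\eps,\qquad\|c(\bar x)\|\le2\eta/M .
\end{align*}
For $\eta=\eps\to0$, it is found with $\mathcal O(\eps^{-7/4})$ evaluations.
\end{corollary}
\begin{proof}
By \eqref{eq:output}, $F(\bar x)\le F(x^0)+\eta$. Hence $\sigma\|\bar\theta\|\le\eps+\|\nabla f(\bar x)\|\le\sigma M/2$. It follows that
\begin{align*}
\tfrac M2\|c(\bar x)\|\le M\|c(\bar x)\|-\langle\bar\theta,c(\bar x)\rangle=F(\bar x)-f_{\bar\theta}(\bar x)\le\eta. &\qedhere
\end{align*}
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}
First order methods can exploit a Lipschitz Hessian under general constraints. We obtain the exponent $11/6$ for nonconvex constraints without a constraint qualification, and the exponent $7/4$ for convex sets and for regular equality constraints. The selection rule of \cite{SP22} allows the multiplier to be confined to a small set while a decrease of the original objective is still guaranteed.

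We have not proved that these exponents are optimal. The lower bound $\Omega(\eps^{-12/7})$ of \cite{CDHS21} for deterministic unconstrained methods applies to \eqref{eq:P}, but we know of no lower bound that separates the constrained from the unconstrained case. The difference between $11/6$ and $7/4$ is caused only by the term $Z$ in \eqref{eq:Z}, and it is open whether it can be removed. It is also open whether acceleration is possible for $\eta$ of order $\eps^2$. Finally, our method requires the smoothness constants and exact solutions of its convex subproblems. Adaptive and inexact versions, as well as a numerical study, are left for future work.

\appendix
\section{Two Lemmas on Smooth Functions}
Both lemmas are standard and are included for completeness; see also \cite{MT25}. Let $\varphi:\H\to\R$ have an $L$-Lipschitz gradient and a $\rho$-Lipschitz Hessian.

\begin{lemma}\label{lem:trapezoid}
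For all $x,v\in\H$,
\begin{align*}
\big|\varphi(x+v)-\varphi(x)-\tfrac12\langle\nabla\varphi(x)+\nabla\varphi(x+v),v\rangle\big|\le\tfrac\rho{12}\|v\|^3 .
\end{align*}
\end{lemma}
\begin{proof}
Let $\psi(t):=\varphi(x+tv)$. Integration by parts shows that the expression inside the absolute value equals $\int_0^1(\frac12-t)(\psi''(t)-\psi''(\frac12))\,dt$. Now use $|\psi''(t)-\psi''(\frac12)|\le\rho\|v\|^3|t-\frac12|$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $\bar z=\sum_ku_kz^k$ be a finite convex combination of points with $\|z^k-x^0\|\le B$. Then
\begin{align*}
\Big\|\sum_ku_k\nabla\varphi(z^k)-\nabla\varphi(\bar z)\Big\|\le\frac\rho2B^2,\qquad
\varphi(\bar z)\le\sum_ku_k\varphi(z^k)+\frac L2B^2 .
\end{align*}
\end{lemma}
\begin{proof}
Expand $\nabla\varphi(z^k)$ and $\varphi(z^k)$ to first order around $\bar z$. The remainders are bounded by $\frac\rho2\|z^k-\bar z\|^2$ and $\frac L2\|z^k-\bar z\|^2$, respectively. The linear terms cancel in the average, and $\sum_ku_k\|z^k-\bar z\|^2\le\sum_ku_k\|z^k-x^0\|^2\le B^2$.
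\end{proof}

\end{document}
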